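# Transport-entropy inequalities: a log-Sobolev characterization for arbitrary costs, a criterion on sets, and sharp constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gozlan, Roberto and Samson characterized the transport-entropy inequality for the cost $d^p/p$ by two log-Sobolev type inequalities, losing a factor $\kappa_p\ge p^{p-1}$. We extend the characterization by the $(\tau)$-log-Sobolev inequality to arbitrary symmetric costs, with universal constants. This removes the $\Delta_2$-condition and makes the loss exponential in $p$. For the restricted log-Sobolev inequality we show that $\kappa_p$, in particular $\kappa_2=e^2$, is optimal. We also characterize Talagrand's inequality $\mathbf T_2$ on every Polish metric space by the Poincaré inequality and a condition on sets. Finally, we prove the Holley–Stroock lemma for $\mathbf T_2$ with the sharp constant.

## 1. Introduction

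Let $(X,d)$ be a complete separable metric space and $\mu$ a Borel probability measure on $X$. A *cost* is a continuous symmetric function $c:X^2\to[0,\infty)$ vanishing on the diagonal. Write $\mathcal T_c$ for the optimal transport cost, $H$ for relative entropy, and
$$Q_cf(x)=\inf_y\{f(y)+c(x,y)\}.$$
Let $C(c)$ be the best constant in
$$\mathcal T_c(\nu,\mu)\le C\,H(\nu|\mu)\quad\text{for all probability measures }\nu.$$
Let $D(c)$ be the best constant in the $(\tau)$-log-Sobolev inequality
$$(1-\lambda D)\operatorname{Ent}_\mu(e^f)\le\int(f-Q_{\lambda c}f)\,e^f\,d\mu\qquad(0<\lambda<1/D,\ f\in C_b(X)).\tag{1}$$

For $p\ge2$ put $c_p=d^p/p$, $q=p/(p-1)$ and
$$\beta_p(u)=\frac{u}{(u^{1/(p-1)}-1)^{p-1}},\qquad \theta(s)=\inf_{1<u<1/s}\frac{\beta_p(u)-1}{1-su},\qquad \kappa_p=\exp\int_0^1\frac{\theta(s)\,ds}{s(1+\theta(s))}.$$
A function is *$Kc_p$-convex* if it has the form $\sup_y\{g(y)-Kc_p(\cdot,y)\}$. Let $E_p$ be the best constant in the restricted log-Sobolev inequality
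$$\operatorname{Ent}_\mu(e^f)\le\frac{\theta(KE)}{pK^{q-1}}\int|\nabla^+f|^qe^f\,d\mu\qquad(0<K<1/E,\ f\text{ real and }Kc_p\text{-convex}),\tag{2}$$
where $|\nabla^+f|(x)=\limsup_{y\to x}[f(y)-f(x)]_+/d(x,y)$.

The constant in Talagrand's inequality $\mathbf T_2$ is $C_T=C(c_2)$. The Poincaré constant $C_P$ is the best constant in $\operatorname{Var}_\mu f\le C_P\int|\nabla f|^2d\mu$ for bounded Lipschitz $f$. Here $|\nabla f|(x)=\limsup_{y\to x}|f(y)-f(x)|/d(x,y)$, and slopes are $0$ at isolated points.

### Previous results

The main theorem of Gozlan, Roberto and Samson [GRS14] states that, on a geodesic space with compact balls,
$$E_p\le D(c_p)\le C(c_p)\le\kappa_pE_p,\qquad \kappa_2=e^2.\tag{3}$$
They also give a variant for non-geodesic spaces. We check in Section 7 that $\kappa_p\ge p^{p-1}$. To my knowledge, the best related results are the following.

* The inequality $D(c)\le C(c)$ holds for every cost [GRS11, Theorem 2.1]. A converse is known for certain Euclidean costs between linear and quadratic [GRS11]. It is also known, on spaces with compact balls, for $c=\alpha(d)$ with $\alpha$ a Young function satisfying the $\Delta_2$-condition $\alpha(2r)\le K\alpha(r)$ [GRS13]. That result needs only one value of $\lambda$. Its constant depends on $\alpha$, and for $c_p$ it exceeds $p^p$.
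* On the real line, for convex costs that are quadratic near $0$, Gozlan [Go12] characterized the transport-entropy inequality by the Poincaré inequality together with a conditional exponential moment bound on half-lines. His proof uses the additivity of $\mathcal T_c$ in $c$, which is specific to dimension one. He also showed that the Poincaré inequality and Gaussian concentration together do not imply $\mathbf T_2$.
* If $d\tilde\mu\propto e^\varphi d\mu$, then $C_T(\tilde\mu)\le 8e^{\operatorname{Osc}\varphi}C_T(\mu)$ in $\mathbb R^n$ [GRS11]. In metric spaces with compact balls the same holds with $16$ in place of $8$ [GRS13].

### New results

Define the $m$-step cost
$$c^{(m)}(x,y)=\inf\Big\{\sum_{i=1}^mc(x_{i-1},x_i):\ x_0=x,\ x_m=y\Big\}.$$
Throughout, $\alpha:[0,\infty)\to[0,\infty)$ is convex with $\alpha(0)=0$. For $c=\alpha(d)$, Jensen's inequality gives $c^{(m)}\ge m\,\alpha(d/m)$. Put
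$$R_T=\inf\{R>0:C(\alpha(d/R))\le1\},\qquad R_L=\inf\{R>0:D(\alpha(d/R))\le1\}.$$

**Theorem A.** *If $c,\tilde c$ are costs and $\tilde c\le c^{(40)}$, then $C(\tilde c)\le10^6D(c)$. In particular, for every convex $\alpha$, with no growth condition,*
$$R_L\le R_T\le10^6R_L,$$
*and for every $p\ge2$,*
$$D(c_p)\le C(c_p)\le10^6\,40^{p-1}D(c_p).$$

One cannot take $\tilde c=c$ in general (Remark 4). The numerical constants are not optimized. The last bound beats $\kappa_p$ for all $p\ge53$, while for $p=2$ the bound (3) is numerically better.

**Theorem B.** *Suppose $\alpha(r)=r^2$ on $[0,1]$. Let $R_S$ be the infimum of the $R>0$ such that*
$$\int_Be^{\alpha(d(x,B^c)/R)}\,d\mu(x)\le3\mu(B)\quad\text{for all Borel }B\text{ with }\mu(B)\le\tfrac12.$$
*Put $M=\max(\sqrt{2C_P},R_S)\in[0,\infty]$. Then $M/4\le R_T\le84M$. For $\alpha(r)=r^2$,*
$$\tfrac18\max(2C_P,R_S^2)\le C_T\le84\max(2C_P,R_S^2).$$

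This extends Gozlan's criterion from the line to all Polish metric spaces, with dimension-free constants.

**Theorem C.** *If $\varphi$ is bounded and Borel, and $\tilde\mu$ is the probability measure proportional to $e^\varphi\mu$, then*
$$C_T(\tilde\mu)\le e^{\operatorname{Osc}\varphi}\,C_T(\mu).$$
*The factor is optimal for every value of $\operatorname{Osc}\varphi=\sup\varphi-\inf\varphi$.*

**Theorem D.** *For each $p\ge2$, the supremum of $C(c_p)/E_p$ over non-Dirac probability measures on compact intervals $X$ is $\kappa_p$.*

Thus the last constant in (3) cannot be lowered, and Theorem A has no analogue for (2).

## 2. Preliminaries

If $c$ is upper semicontinuous, then $Q_cf$ and $c^{(m)}$ are upper semicontinuous, hence Borel.

By Bobkov–Götze duality [BG99], a cost $c$ satisfies $C(c)\le1$ if and only if
$$\int e^{Q_cg}\,d\mu\le e^{\int g\,d\mu}\tag{4}$$
for all $g\in C_b(X)$. It suffices to check (4) for bounded Lipschitz $g$, by approximation from above. If $C(c)\le1$, then (4) holds for all bounded Borel $g$, because $\int Q_cg\,d\nu-\int g\,d\mu\le\mathcal T_c(\nu,\mu)\le H(\nu|\mu)$ for all $\nu$.

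**Lemma 1.** *Let $c$ be a cost and $w:[a,b]\to[0,\infty)$ a continuous function. Let $\mathcal A$ be a functional that is continuous under bounded $\mu$-a.e. convergence. If*
$$\mathcal A(f)\le\int(f-Q_cf)\,w(f)\,d\mu$$
*for all Lipschitz $f:X\to[a,b]$, then the same holds for all Borel $f:X\to[a,b]$.*

*Proof.* By Lusin's theorem, there are increasing nonempty compact sets $K_n$ with $\mu(K_n)\to1$ such that $f|_{K_n}$ is continuous. Let $f_n=f$ on $K_n$ and $f_n=b$ elsewhere. The Lipschitz functions
$$f_{n,k}(x)=b\wedge\min_{y\in K_n}\{f(y)+k\,d(x,y)\}$$
increase to $f_n$ as $k\to\infty$.

We claim that $\ell:=\lim_kQ_cf_{n,k}(x)$ equals $Q_cf_n(x)$. Clearly $\ell\le Q_cf_n(x)\le b$, so assume $\ell<b$. Then there are $z_k\in X$ and $y_k\in K_n$ with
$$f(y_k)+k\,d(z_k,y_k)+c(x,z_k)\to\ell.$$
Along a subsequence, $y_k$ and $z_k$ tend to the same $y\in K_n$. Thus $\ell\ge f(y)+c(x,y)\ge Q_cf_n(x)$, proving the claim.

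The inequality therefore holds for $f_n$. Since $Q_cf_n\ge Q_cf$, we get $\mathcal A(f_n)\le\int(f_n-Q_cf)\,w(f_n)\,d\mu$. Let $n\to\infty$. ∎

For a number $t>0$, write $Q_t=Q_{d^2/(2t)}$, and let $Q_0g=g$. The next lemma is known [OV00, BGL01, AGS14, GRS14]. We include a proof that needs no compactness.

**Lemma 2.** *Let $g$ be bounded and $L$-Lipschitz.*

1. *Each $Q_tg$ is Lipschitz, and $t\mapsto Q_tg(x)$ is nonincreasing and $2L^2$-Lipschitz on $[0,\infty)$.*
2. *$Q_{t+s}g\le Q_sQ_tg$.*
3. *$\partial_tQ_tg(x)\le-\frac12|\nabla Q_tg|^2(x)$ whenever $t>0$ and the derivative exists.*

*Moreover, if (4) holds with $c=d^2/(2C)$ for all Lipschitz functions of oscillation at most $1$, then $C_P\le C$. In particular $C_P\le C_T$.*

*Proof.* We have $0\le g-Q_tg\le tL^2/2$, and only points with $d(x,y)\le2tL$ matter in the infimum. These facts give $|Q_tg(x)-Q_tg(x')|\le3L\,d(x,x')$, in the cases $d(x,x')\ge tL$ and $d(x,x')\le tL$ respectively. They also give $0\le Q_tg-Q_{t'}g\le2L^2(t'/t)(t'-t)$ for $0<t<t'$. Subdividing $[t,t']$ proves part 1.

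Part 2 follows from $(a+b)^2/(t+s)\le a^2/t+b^2/s$.

For part 3, let $\partial_tQ_tg(x)=-m$ and $r=d(x,y)$. By part 2, for $0<s<t$,
$$Q_{t+s}g(x)-\frac{r^2}{2s}\le Q_tg(y)\le Q_{t-s}g(x)+\frac{r^2}{2s}.$$
Take $s=r/\sigma$ and let $y\to x$. This gives $|\nabla Q_tg|(x)\le m/\sigma+\sigma/2$. Optimize over $\sigma>0$.

For the last assertion, suppose $\int g\,d\mu=0$. Apply (4) to $\varepsilon g$ and use $Q_C(\varepsilon g)=\varepsilon Q_{\varepsilon C}g$. Expanding in $\varepsilon$ gives
$$\tfrac12\operatorname{Var}_\mu g\le C\limsup_{s\to0}\int\frac{g-Q_sg}{s}\,d\mu.$$
The integrand is at most $\frac12\sup_{0<d(x,y)\le2sL}|g(x)-g(y)|^2/d(x,y)^2$, which converges boundedly to $\frac12|\nabla g|^2(x)$. ∎

## 3. A criterion for transport-entropy inequalities

For a Borel set $B\ne X$, define the depth of $x$ in $B$ by
$$G^c_B(x)=\inf_{y\notin B}c(x,y).$$
It vanishes outside $B$.

**Proposition 3.** *Let $c\ge0$ be symmetric, upper semicontinuous and zero on the diagonal. Suppose that, for some $K_1,K_2\ge1$,*
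$$\operatorname{Var}_\mu h\le K_1\int(h-Q_ch)\,d\mu\quad\text{for all Borel }h:X\to[0,1],\tag{V}$$
$$\int_Be^{G^c_B}\,d\mu\le K_2\,\mu(B)\quad\text{for all Borel }B\text{ with }\mu(B)\le\tfrac12.\tag{S}$$
*Then $C(\tilde c)\le7K_1K_2$ for every cost $\tilde c\le c^{(2)}$.*

*Proof.* We establish Maurey's property $(\tau)$ [Ma91]. Write $Q=Q_c$ and $\delta=1/(7K_1K_2)$. For bounded Borel $u\ge0$ put
$$F(u)=e^{\delta Qu}+e^{-\delta u}-2.$$
We first show that
$$\int F(u)\,d\mu\le0\qquad\text{if }\mu(u>0)\le\tfrac12.\tag{5}$$

Let $u_1=u\wedge1$, so that $Qu_1=(Qu)\wedge1$. Let $\psi(r)=e^r+e^{-r}-2$. Its power series shows that $\psi(\delta r)\le\delta^2\psi(r)$. Since $0\le Qu\le u$,
$$F(u)=\psi(\delta Qu)-\int_{Qu}^u\delta e^{-\delta r}dr\le\delta^2\psi(Qu)-\delta e^{-\delta}(u_1-Qu_1).\tag{6}$$

Let $B=\{u>1\}$. Outside $B$ we have $\psi(Qu)\le\psi(1)u_1^2\le e\,u_1^2$. On $B$ we have $Qu\le1+G^c_B$, so $\psi(Qu)\le e^{1+G_B^c}$. By (S), and because $u_1=1$ on $B$,
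$$\int\psi(Qu)\,d\mu\le eK_2\int u_1^2\,d\mu.$$
Cauchy–Schwarz gives $(\int u_1d\mu)^2\le\frac12\int u_1^2d\mu$. Hence, by (V),
$$\int u_1^2\,d\mu\le2\operatorname{Var}_\mu u_1\le2K_1\int(u_1-Qu_1)\,d\mu.$$
Since $2eK_1K_2\delta=2e/7<e^{-1/7}\le e^{-\delta}$, integrating (6) proves (5).

Now let $h$ be bounded and Borel with median $0$. Pointwise,
$$e^{\delta Qh}+e^{\delta Q(-h)}-2\le F(h_+)+F(h_-).$$
Indeed, at a point where $h\ge0$ we have $Qh\le Qh_+$, $Q(-h)\le-h_+$ and $F(h_-)=0$. The other case is symmetric. By (5) and the arithmetic-geometric mean inequality,
$$\int e^{\delta Qh}d\mu\int e^{\delta Q(-h)}d\mu\le1.$$
The left side does not change when a constant is added to $h$, so this holds for every bounded Borel $h$.

Take $h=Qg$ with $g\in C_b(X)$. Then $Qh\ge Q_{\tilde c}\,g$, and $Q(-h)\ge-g$ by the symmetry of $c$. Therefore
$$\int e^{\delta Q_{\tilde c}g}\,d\mu\le\Big(\int e^{-\delta g}d\mu\Big)^{-1}\le e^{\delta\int g\,d\mu}.$$
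This is (4) for the cost $\delta\tilde c$. ∎

## 4. Proof of Theorem A

By rescaling $c$, it suffices to assume (1) with $D=1$ and to prove $C(\tilde c)\le10^6$. By Lemma 1, (1) holds for bounded Borel $f$. If $f\ge0$, then $Z=\int e^fd\mu\ge1$, and (1) implies
$$\int e^f\,Q_{\lambda c}f\,d\mu\le\lambda\int fe^fd\mu+Z\log Z\qquad(0<\lambda<1).\tag{7}$$
For $s>0$ write $B^{[s]}=\{G^c_B\ge s\}$, a subset of $B$.

**Step 1: (V) holds with $K_1=14$.** For $f\ge0$ and $m=\log Z\ge0$,
$$\operatorname{Ent}_\mu(e^f)=\int\!\!\int_m^{f}(t-m)e^t\,dt\,d\mu\ge\tfrac12\int(f-m)^2d\mu\ge\tfrac12\operatorname{Var}_\mu f.$$
Apply (1) with $\lambda=\frac12$ and $f=h/2$, where $0\le h\le1$. This gives $\operatorname{Var}_\mu h\le8\sqrt e\int(h-Q_ch)\,d\mu$, and $8\sqrt e<14$.

**Step 2: if $\beta=\mu(B)\le\frac12$, then $\mu(B^{[120]})\le\frac56\beta$.** Take $f=(\log7)\mathbf 1_B$ and $\lambda=1/60$. Then $Q_{\lambda c}f\ge0$ everywhere, and $Q_{\lambda c}f=\log7$ on $B^{[120]}$ because $\log7<2$. Also $Z=1+6\beta$, so convexity gives $Z\log Z\le8\beta\log4$. By (7),
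$$\mu(B^{[120]})\le\Big(\frac1{60}+\frac{8\log4}{7\log7}\Big)\beta\le\frac56\beta.$$

**Step 3: if $\beta=\mu(B)\le e^{-4}$ and $s\ge48$, then $\mu(B^{[s]})\le e^{8-s/6}\beta$.** Let $A=B^{[s]}$. We may assume $\mu(A)>0$. Put
$$\ell=\log\frac{\beta}{\mu(A)},\qquad m=e^4\beta\le1,\qquad f=4\cdot\mathbf 1_B+\ell\,\mathbf 1_A,\qquad\lambda=\frac4s.$$
Then $\int_Ae^fd\mu=m$ and $\int_{B\setminus A}e^fd\mu\le m$. Hence $\int fe^fd\mu\le(8+\ell)m$ and $Z\le1+2m$. By convexity, $Z\log Z\le3m\log3$.

We have $Q_{\lambda c}f\ge0$ everywhere. For $x\in A$ we have $Q_{\lambda c}f(x)\ge4$, since $f(y)\ge4$ for $y\in B$ and $\lambda c(x,y)\ge4$ for $y\notin B$. So (7) gives
$$4\le\frac4s(8+\ell)+3\log3.$$
Thus $\ell\ge(1-\frac34\log3)s-8\ge s/6-8$, as required.

**Step 4: conclusion.** Let $\mu(B)\le\frac12$. Put $B_0=B$ and $B_{i+1}=B_i^{[120]}$. By Step 2,
$$\mu(B_{19})\le\tfrac12(5/6)^{19}<e^{-4}.$$
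For every $y\notin B_{i+1}$ there is $z\notin B_i$ with $c(y,z)<120$. Chaining 19 such moves gives
$$G_B^{c^{(20)}}\le G^c_{B_{19}}+2280.$$
Step 3, applied to $B_{19}$, now yields
$$\mu\big(G_B^{c^{(20)}}\ge2328+r\big)\le e^{-r/6}\mu(B)\qquad(r\ge0).$$
Consequently $c'=c^{(20)}/2400$ satisfies
$$\int_Be^{G_B^{c'}}d\mu\le\frac{e^{2328/2400}}{1-6/2400}\,\mu(B)\le e\,\mu(B).$$
So $c'$ satisfies (S) with $K_2=e$. It satisfies (V) with $K_1=14$ because $c'\le c$. Since $\tilde c/2400\le(c')^{(2)}$, Proposition 3 gives
$$C(\tilde c)\le2400\cdot7\cdot14\,e<10^6.$$

For $c=\alpha(d/R)$, take $\tilde c=40\,\alpha(d/(40R))$. By convexity, $10^{-6}\tilde c\ge\alpha(d/(10^6R))$, so $R_T\le10^6R_L$. For $c=c_p$, take $\tilde c=40^{1-p}c_p$. The two lower bounds follow from $D(c)\le C(c)$ [GRS11]. ∎

**Remark 4.** Let $\mu$ be uniform on $\{1,2,3\}$ and $c(x,y)=(|x-y|-1)_+$. Then $C(c)>0$, since $\mathcal T_c(\delta_1,\mu)=\frac13$. However, $D(c)=0$.

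To see this, let $\nu=e^f\mu$ be a probability measure. It suffices to show that $\int Q_{\lambda c}f\,d\nu\le0$ for all $\lambda>0$. The numbers $x_i=e^{f(i)}-1\ge f(i)$ sum to $0$. By symmetry assume $x_3\le x_1$, and let $m=\min(x_1,x_2)$. If $m\le0$, then $Q_{\lambda c}f\le0$ everywhere. If $m>0$, then $Q_{\lambda c}f(1)\le m$, while $Q_{\lambda c}f\le x_3\le-2m$ on $\{2,3\}$. This set has $\nu$-measure at least $\frac13$, so the integral is at most $0$.

## 5. Proof of Theorem B

**Necessity.** Let $c$ be any cost with $C(c)\le1$, and let $\mu(B)\le\frac12$. Applying (4) to $g=s\mathbf 1_B$ and using convexity, we get
$$(e^s-1)\,\mu(B^{[s]})\le e^{s\mu(B)}-1\le2\mu(B)(e^{s/2}-1).$$
Hence
$$\mu(B^{[s]})\le2e^{-s/2}\mu(B),\qquad\text{and so}\qquad\int_Be^{G_B^c/4}d\mu\le3\mu(B).\tag{8}$$

Now take $c=\alpha(d/R)$. Since $c/4\ge\alpha(d/(4R))$, we get $R_S\le4R$. When $\alpha(r)=r^2$ we get $R_S\le2R$. Moreover $c\wedge1=(d^2/R^2)\wedge1$, so
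$$Q_ch=Q_{R^2/2}\,h\quad\text{whenever }\operatorname{Osc}h\le1.\tag{9}$$
Lemma 2 therefore gives $2C_P\le R^2$. Both lower bounds follow, since $C_T=R_T^2/2$ in the quadratic case.

**Sufficiency.** Let $R>M$, $c=\alpha(d/R)$ and $t=R^2/2>C_P$. Then (S) holds with $K_2=3$.

Let $h:X\to[0,1]$ be Lipschitz and $0<s<t$. Since $0\le Q_th\le Q_sh\le h\le1$,
$$\operatorname{Var}_\mu h\le\operatorname{Var}_\mu(Q_sh)+2\int(h-Q_sh)\,d\mu\le C_P\int|\nabla Q_sh|^2d\mu+2\int(h-Q_th)\,d\mu.$$
Averaging over $s\in(0,t)$ and using Lemma 2 gives
$$\operatorname{Var}_\mu h\le\Big(\frac{2C_P}t+2\Big)\int(h-Q_th)\,d\mu.$$
By (9) and Lemma 1, (V) holds with $K_1=4$. Proposition 3 gives
$$C\big(2\alpha(d/(2R))\big)\le84.$$
By convexity, $R_T\le84R$. In the quadratic case the same bound reads $C_T\le84R^2$. ∎

The criterion also removes the $\Delta_2$-condition from the qualitative perturbation theorem of [GRS13].

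**Corollary 5.** *Let $\alpha$ be any convex function as in Section 1, and let $d\tilde\mu\propto e^\varphi d\mu$ with $\varphi$ bounded. Then $R_T(\tilde\mu)\le K\,R_T(\mu)$, where $K$ depends only on $\operatorname{Osc}\varphi$.*

*Proof.* Let $\Lambda=e^{\operatorname{Osc}\varphi}$, and suppose $C(c)\le1$ for $\mu$, where $c=\alpha(d/R)$. By Step 1 of Section 4, $\mu$ satisfies (V) with constant $14$. Hence $\tilde\mu$ satisfies (V) with constant $14\Lambda$. Taking $h=\mathbf 1_B$ with $\tilde\mu(B)\le\frac12$ gives
$$\tilde\mu(B^{[1]})\le\Big(1-\frac1{28\Lambda}\Big)\tilde\mu(B).$$
After $m=m(\Lambda)$ iterations of $B\mapsto B^{[1]}$, we reach a set $B_m$ with $\mu(B_m)\le\Lambda\tilde\mu(B_m)\le\frac12$. By (8), $\tilde\mu(B_m^{[s]})\le2\Lambda e^{-s/2}\tilde\mu(B)$.

As in Step 4, $G_B^{c^{(m+1)}}\le G^c_{B_m}+m$. So $\tilde\mu$ satisfies (V) and (S) for $c^{(m+1)}/4$, with constants depending only on $\Lambda$. Apply Proposition 3 and the convexity of $\alpha$. ∎

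## 6. Proof of Theorem C

Put $\Psi(r)=r\log r-r+1\ge0$.

**Lemma 6.** *If $u\le v$, then $e^u-1-v\le\frac12\Psi(e^u)+\frac14v^2$.*

*Proof.* The claim is equivalent to $(3-u)e^u-1\le2(1+v/2)^2$. If $u\le-2$, the left side is at most $5e^{-2}-1<0$. If $u\ge-2$, it suffices to treat $v=u$. The function $\chi(u)=2(1+u/2)^2+1-(3-u)e^u$ satisfies $\chi(0)=\chi'(0)=0$ and $\chi''(u)=\Psi(e^u)\ge0$. Hence $\chi\ge0$. ∎

**The inequality.** We use a Hamilton–Jacobi interpolation in the spirit of [BGL01], in which the reference measure also moves.

Write $d\tilde\mu\propto e^{S\phi}d\mu$, with $0\le\phi\le1$ and $S=\operatorname{Osc}\varphi$. Fix $C>C_T(\mu)$. For $s\in[0,S]$, let $\mu_s$ be the probability measure proportional to $e^{s\phi}\mu$. By Lemma 2 and the usual comparison of variances [HS87],
$$C_P(\mu_s)\le Ce^s.\tag{10}$$

Fix a bounded Lipschitz function $g$, and set
$$k(s)=e^{-s/2},\qquad\tau(s)=Ce^{s/2},\qquad f=Q_{\tau(S)}g,\qquad g_s=Q_{\tau(S)-\tau(s)}g.$$
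Note that $g_s\ge f$. The function
$$\Delta(s)=\frac1{k(s)}\log\int e^{k(s)f}d\mu_s-\int g_s\,d\mu_s$$
is Lipschitz on $[0,S]$ by Lemma 2. Since $f\le Q_Cg_0$, (4) gives $\Delta(0)\le0$.

For fixed $s$, define
$$u=kf-\log\int e^{kf}d\mu_s,\qquad v=k\Big(g_s-\int g_s\,d\mu_s\Big).$$
By Fubini's theorem and Lemma 2, for almost every $s$ the derivative $\partial_sg_s$ exists $\mu$-a.e. and is at least $\frac{\tau'}2|\nabla g_s|^2$. For such $s$, dominated convergence gives
$$k\Delta'\le\frac{k'}k\int\Psi(e^u)\,d\mu_s+\int\phi\,(e^u-1-v)\,d\mu_s-\frac{\tau'}{2k}\int|\nabla v|^2d\mu_s.$$
The three terms come from differentiating $k$, $\mu_s$ and $g_s$, respectively.

We have $k'/k=-\frac12$, $\tau'/(2k)=Ce^s/4$ and $\int v\,d\mu_s=0$. By (10),
$$k\Delta'\le\int\Big[(e^u-1-v)_+-\tfrac12\Psi(e^u)-\tfrac14v^2\Big]d\mu_s.$$
If $\Delta(s)>0$, then $v-u=k(g_s-f+\Delta)\ge0$, and Lemma 6 shows that the integrand is nonpositive. Thus $\Delta'\le0$ almost everywhere on $\{\Delta>0\}$. Since $\Delta(0)\le0$, it follows that $\Delta(S)\le0$.

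At $s=S$ we have $g_S=g$ and $kf=Q_{\tau/k}(kg)=Q_{Ce^S}(kg)$. So $\Delta(S)\le0$ is (4) for the measure $\tilde\mu$, the cost $d^2/(2Ce^S)$ and the function $kg$. Hence $C_T(\tilde\mu)\le Ce^S$.

**Optimality.** On $[-1,1]$, for $0<\eta<1$, let
$$\pi_\eta=\tfrac{1-\eta}2(\delta_{-1}+\delta_1)+\tfrac\eta2\,dx.$$
We claim that
$$\frac{1-\eta}\eta\le C_T(\pi_\eta)\le\frac1\eta.\tag{11}$$
For the lower bound, test the Poincaré inequality on $x/(1-\varepsilon)$ truncated at $\pm1$, and let $\varepsilon\to0$.

For the upper bound, let $m$ be the uniform distance between the distribution functions of $\nu$ and $\pi_\eta$. The distribution function of $\pi_\eta$ increases at rate at least $\eta/2$, so the monotone coupling moves points by at most $2m/\eta$. Its mean displacement is the $L^1$ distance between the distribution functions, which is at most $2m$. By Pinsker's inequality,
$$\mathcal T_{c_2}(\nu,\pi_\eta)\le2m^2/\eta\le H(\nu|\pi_\eta)/\eta.$$

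Given $S\ge0$, choose $\eta'$ with $(1-\eta')/\eta'=e^S(1-\eta)/\eta$. Then $\log(d\pi_{\eta'}/d\pi_\eta)$ has oscillation $S$. By (11), $C_T(\pi_{\eta'})\ge(1-\eta)e^SC_T(\pi_\eta)$. Let $\eta\to0$. ∎

## 7. Proof of Theorem D

The upper bound is (3). We construct measures that approach it.

### The function $\theta$

Put $L(s)=\theta(s)/(ps^{q-1})$, so that the coefficient in (2) is $E^{q-1}L(KE)$. Substituting $\lambda=su$ and $z=(s/\lambda)^{q-1}$ gives
$$L(s)=\inf_{s<\lambda<1}\frac{(1-z)^{1-p}-1}{z}\cdot\frac1{p\lambda^{q-1}(1-\lambda)}.$$
The first factor increases with $z$ and is at least $p-1$. So $L$ is nondecreasing and $L\ge\frac12$. It follows that $\theta$ is increasing, $\theta(s)=O(s^{q-1})$ near $0$, and $\kappa_p<\infty$. The function $1/\theta$ is finite on $(0,1)$ and is a supremum of affine functions, so $\theta$ is continuous there.

Since $\beta_p$ is decreasing, $1+\theta(s)\ge(1-s^{q-1})^{1-p}$. Hence $\theta(s)\to\infty$ as $s\to1$. The substitution $t=1-s^{q-1}$ also gives the bound quoted in Section 1:
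$$\log\kappa_p\ge(p-1)\int_0^1\frac{1-t^{p-1}}{1-t}\,dt\ge(p-1)\int_0^1\frac{1-t^{p-1}}{-\log t}\,dt=(p-1)\log p.$$

### The measures

For $0<s<1$ define
$$U(s)=s\exp\int_s^1\frac{\theta(r)\,dr}{r(1+\theta(r))}.$$
Then $U'(s)=U(s)/(s(1+\theta(s)))$ decreases continuously and strictly from $\kappa_p$ to $0$. In particular $0<U<1$.

Let $R=(p\kappa_p)^{1/p}$. For $0<x<R$, define $\sigma(x)\in(0,1)$ by $U'(\sigma(x))=x^p/p$, and put
$$j(x)=\max_{0<s<1}\{U(s)-sx^p/p\}=\theta(\sigma(x))\,\sigma(x)\,x^p/p.$$
The maximizer $\sigma(x)$ is unique and continuous in $x$. So $j$ is $C^1$, and
$$0<j<1,\qquad j'(x)=-\sigma(x)x^{p-1}<0,\qquad j=L(\sigma)\,|j'|^q.\tag{12}$$

Fix $0<a<b<R$ and $\varepsilon>0$. On $X=[a,b]$ let
$$dm_n=e^{-nj(x)}dx,\qquad\mu_n=m_n+(1-m_n(X))\,\delta_b.$$
Since $m_n(X)\to0$, this is a probability measure for large $n$.

Let $\nu_n$ be uniform on $[a,a+1/n]$. Then $H(\nu_n|\mu_n)\le n+\log n$ and $\mathcal T_{c_p}(\nu_n,\mu_n)\to(b-a)^p/p$. So, for the measure $\mu_n$,
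$$C(c_p)\ge(1-o(1))\frac{(b-a)^p}{pn}.\tag{13}$$

**Claim.** *For all large $n$, all $s\in(0,1)$ and all real $nsc_p$-convex $f$,*
$$\operatorname{Ent}_{\mu_n}(e^f)\le(1+\varepsilon)^3\,nL(s)\,I,\qquad\text{where }I=\int|f'/n|^qe^f\,dm_n.$$

The claim implies (2) with $E=(1+\varepsilon)^{3(p-1)}/n$. Indeed, if $K<1/E$, then $s=K/n<1$ and $L(s)\le L(KE)$. Also $|\nabla^+f|=|f'|$ Lebesgue-a.e. Combining this with (13), and letting $n\to\infty$ and then $\varepsilon\to0$, $a\to0$, $b\to R$, proves the theorem.

### Proof of the claim

All $O(\cdot)$ and $o(\cdot)$ terms below are uniform in $s$ and $f$. Note that $j$ and $|j'|$ are bounded away from $0$ on $[a,b]$. Normalize $u=e^f$ so that $\int u\,d\mu_n=1$. Then $\operatorname{Ent}_{\mu_n}(e^f)=\int\Psi(u)\,d\mu_n$, and $u(b)\le2$ for large $n$.

The function $f$ is a supremum of functions $g(y)-ns|x-y|^p/p$ with $y\in[a,b]$. Hence $f$ is $nR^{p-1}$-Lipschitz, and
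$$f'(x)\ge-nsx^{p-1}\quad\text{a.e.}\tag{14}$$
The function $e^{f-nj}$ has Lebesgue integral at most $1$, and its logarithm is $O(n)$-Lipschitz. It is therefore $O(n)$, which gives
$$f\le(1+o(1))\,nj.\tag{15}$$

**Two Hardy inequalities.** Let $w\ge0$ be Lipschitz with $w(b)=0$, and let $\rho>0$ be $C^1$. Integrating $(w\rho e^{-nj})'$ over $[a,b]$ gives
$$\int w\,(n\rho|j'|+\rho')\,dm_n\le\int\rho\,|w'|\,dm_n.\tag{16}$$

First take $\rho=1$ and $w=(\sqrt u-\sqrt{u(b)})^2$, so that $|w'|=\sqrt{wu}\,|f'|$. Cauchy–Schwarz gives
$$\int w\,dm_n=O(1)\int|f'/n|^2u\,dm_n=O(I),$$
because $q\le2$ and $f'/n$ is bounded. Therefore
$$\int(\sqrt u-1)^2d\mu_n=2\Big(1-\int\sqrt u\,d\mu_n\Big)\le2\operatorname{Var}_{\mu_n}\sqrt u=O(I).\tag{17}$$

From now on, take $w=(u^{1/q}-2)_+^q$. Then $|w'|\le w^{1/p}u^{1/q}|f'|$. By (16) and Young's inequality,
$$\int q\Big(\rho|j'|-\frac{\rho^p}p+\frac{\rho'}n\Big)w\,dm_n\le I.$$
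For $\rho=|j'|^{q-1}$ one has $q(\rho|j'|-\rho^p/p)=|j'|^q$. Choose a fixed $C^1$ function $\rho$ uniformly close to $|j'|^{q-1}$. Then, for large $n$,
$$\int|j'|^qw\,dm_n\le(1+\varepsilon)I.\tag{18}$$
Note also that $u\le(1+o(1))w$ wherever $f\ge\sqrt n/2$.

**Splitting the entropy.** Partition $X$ into
$$A_0=\{f\le\sqrt n\},\qquad A_1=\{f>\sqrt n,\ L(\sigma)\le(1+\varepsilon)L(s)\},\qquad A_2=X\setminus(A_0\cup A_1).$$
The atom $b$ lies in $A_0$.

*The set $A_0$.* We have $\Psi(r)\le K_0(1+\log_+r)(\sqrt r-1)^2$ for all $r>0$, with an absolute constant $K_0$. By (17),
$$\int_{A_0}\Psi(u)\,d\mu_n=O(\sqrt n)\,I.$$

*The set $A_1$.* Here $\Psi(u)\le uf$. By (12), (15) and (18),
$$\int_{A_1}\Psi(u)\,d\mu_n\le(1+o(1))(1+\varepsilon)^2nL(s)\,I.$$

*The set $A_2$.* The set $\sigma([a,b])$ is compact in $(0,1)$, and $L$ is continuous, positive and nondecreasing. So there is $\eta>0$, independent of $n$, $s$ and $f$, such that $\sigma\ge s+2\eta$ on $A_2$.

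Let $x\in A_2$ and $\ell=n^{-3/4}$. Recall that $f(x)>\sqrt n$, $f(b)\le\log2$ and $f$ is $O(n)$-Lipschitz. For large $n$, it follows that $x+\ell<b$ and $f(x+\ell)\ge\sqrt n/2$. By uniform continuity, $\sigma\ge s+\eta$ on $[x,x+\ell]$. By (12) and (14), $(f-nj)'\ge n\eta a^{p-1}$ a.e. on this interval. Hence
$$u(x)e^{-nj(x)}\le2e^{-\eta a^{p-1}n^{1/4}}\,w(x+\ell)\,e^{-nj(x+\ell)}.$$
On $A_2$ we have $\Psi(u)\le2nu$ by (15), and $\int w\,dm_n=O(I)$ by (18). Integrating over $A_2$ gives
$$\int_{A_2}\Psi(u)\,d\mu_n=o(1)\,I.$$

Since $L(s)\ge\frac12$, adding the three estimates proves the claim, and with it Theorem D. ∎
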